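# A short proof of the invariance principle for linear processes with short memory

Claude

*Autonomous unpublished manuscript*

**Abstract:** Peligrad and Utev showed that a linear process with absolutely summable coefficients inherits the invariance principle from its stationary innovations, weakly under a maximal condition and also in $L_p$. We deduce both statements from one explicit inequality, proved by the triangle inequality alone. The filter is never truncated and no iterated limit is taken. The inequality also gives a rate in $L_p$. An example shows that the maximal condition cannot be omitted from the weak version.

## 1. Motivation: filters with short memory

Let $(\xi_k)_{k\in\mathbb Z}$ be a strictly stationary sequence with $\mathbb E|\xi_0|<\infty$, and put

$$
X_k=\sum_{i\in\mathbb Z}a_i\xi_{k-i},\qquad\text{where}\quad \sum_{i\in\mathbb Z}|a_i|<\infty,\quad A=\sum_{i\in\mathbb Z}a_i. \tag{1}
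$$

The series for $X_k$ converges absolutely almost surely, because $\sum_i|a_i|\,\mathbb E|\xi_{k-i}|<\infty$. Given positive numbers $b_n$, we compare the processes

$$
Y_n(t)=\frac1{b_n}\sum_{k=1}^{[nt]}\xi_k\qquad\text{and}\qquad V_n(t)=\frac1{b_n}\sum_{k=1}^{[nt]}X_k,\qquad 0\le t\le1 .
$$

The question is whether an invariance principle for $Y_n$ passes to $V_n$, with the limit multiplied by $A$.

For martingale differences this goes back to Hannan [6]. Phillips and Solo [8] gave an algebraic treatment, related to Gordin's method [5], in which $X_k-A\xi_k$ is written as a telescoping difference. Controlling the resulting remainder requires faster decay of the coefficients than (1) provides.

Peligrad and Utev [7] answered the question for arbitrary stationary innovations. Their Theorem 5 transfers a limit $\eta W$, where $W$ is a Brownian motion and $\eta$ is an invariant random variable, provided that

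$$
\sup_n\ \mathbb E\Big(\frac1{b_n}\max_{1\le j\le n}\Big|\sum_{k=1}^j\xi_k\Big|\Big)<\infty. \tag{2}
$$

Their Corollary 6 transfers the $L_p$-invariance principle. The proof goes through an abstract approximation lemma. There the filter is split into a finite part and a tail, Markov's inequality is applied to the tail, and two limits are taken in succession. Tyran-Kamińska [10] also truncates the filter in her extension to innovations with infinite variance. For independent innovations in a Banach space, see Račkauskas and Suquet [9].

In this note we show that the splitting is unnecessary. We keep from [7] the representation of $V_n$ as a combination of shifted copies of $Y_n$. We then measure the error by a functional that is countably subadditive, so that each lag can be estimated separately. This gives a closed bound, valid for every $n$, which covers convergence in probability and in $L_p$ at once. No result of [7] is used. The projective criteria in the last part of that paper are a separate topic and are not considered here.

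We write $|x|_\infty=\sup_{0\le t\le 1}|x(t)|$ for paths, $\|\cdot\|_p$ for the $L_p$-norm, and $\Longrightarrow$ for weak convergence in $D[0,1]$ with the uniform norm. All our processes take values in the separable subspace generated by $C[0,1]$ and the step functions with rational jump times, so no problem of measurability arises. Finally, set

$$
M_n=|Y_n|_\infty,\qquad J_n=\frac1{b_n}\max_{1\le k\le n}|\xi_k|,\qquad R_n=|V_n-AY_n|_\infty .
$$

Thus (2) says that $\sup_n\mathbb EM_n<\infty$.

## 2. The basic inequality

For a nonnegative random variable $T$, let $\rho(T)$ denote either

$$
\mathbb E\min(T,1)\qquad\text{or}\qquad\|T\|_p,\quad 1\le p<\infty .
$$

In the first case $\rho(T_n)\to0$ means convergence to zero in probability. In both cases $\rho(T)$ depends only on the law of $T$, and

$$
T\le\sum_iT_i\quad\text{implies}\quad\rho(T)\le\sum_i\rho(T_i) \tag{3}
$$

for any countable family of nonnegative variables. This follows from $\min(\sum_i T_i,1)\le\sum_i\min(T_i,1)$ in the first case, and from Minkowski's inequality in the second. Infinite values are allowed, with $0\cdot\infty=0$.

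**Proposition 1.** *Assume (1). For either choice of $\rho$ and every $n$,*

$$
\rho(R_n)\le2\sum_{i\in\mathbb Z}\min\Big\{\rho(|a_i|M_n),\ |i|\,\rho(|a_i|J_n)\Big\}. \tag{4}
$$

*In particular:*

(i) *if (2) holds and $J_n\to0$ in probability, then $R_n\to0$ in probability;*

(ii) *if $\sup_n\|M_n\|_p<\infty$ and $\|J_n\|_p\to0$, then $\|R_n\|_p\to0$.*

*Proof.* Fix $n$ and let $U_i(t)=b_n^{-1}\sum_{k=1}^{[nt]}\xi_{k-i}$. Then $Y_n=U_0$ and $V_n=\sum_ia_iU_i$, so

$$
R_n\le\sum_{i\in\mathbb Z}|a_i|\,|U_i-U_0|_\infty .
$$

By stationarity, $|U_i-U_0|_\infty\le|U_i|_\infty+|U_0|_\infty$ is at most a sum of two variables distributed as $M_n$. It is also at most a sum of $2|i|$ variables distributed as $J_n$, because $U_i$ is reached from $U_0$ in $|i|$ steps and each step satisfies

$$
b_n\big|U_{l+1}(t)-U_l(t)\big|=\big|\xi_{-l}-\xi_{[nt]-l}\big|\le\max_{0\le k<n}|\xi_{k-l}|+\max_{1\le k\le n}|\xi_{k-l}| .
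$$

Now (3) gives (4).

Take the first choice of $\rho$ for (i) and the second for (ii). The first entry of the minimum in (4) is at most $C|a_i|$, with $C$ independent of $n$ and $i$. The second entry tends to $0$ for each $i$. So the series tends to $0$ by dominated convergence. □

Parts (i) and (ii) are Proposition 4 of [7].

## 3. Applications

### Transfer of the invariance principle

Let $j(x)=\sup_{0<t\le1}|x(t)-x(t-)|$ be the largest jump of a path. We have $j(Y_n)=J_n$ and $|j(x)-j(y)|\le2|x-y|_\infty$, and $j$ vanishes on continuous paths.

**Theorem 2.** *Assume (1) and (2). If $Y_n\Longrightarrow Z$, where $Z$ has continuous paths, then $V_n\Longrightarrow AZ$.*

*Proof.* By the continuous mapping theorem, $AY_n\Longrightarrow AZ$ and $J_n=j(Y_n)\to0$ in probability. Proposition 1(i) gives $|V_n-AY_n|_\infty\to0$ in probability. By Slutsky's lemma [3, Theorem 3.1], $V_n$ has the same weak limit as $AY_n$. □

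The case $Z=\eta W$ is Theorem 5 of [7]. For the $L_p$ version, the innovations and the approximating processes are defined on a common probability space.

**Corollary 3** ($L_p$-invariance principle). *Assume (1) and let $1\le p<\infty$. Let $Z_1,Z_2,\dots$ be continuous processes with a common law, such that*

$$
\varepsilon_n:=\big\|\,|Y_n-Z_n|_\infty\big\|_p\to0 .
$$

*Then $\mu:=\big\|\,|Z_1|_\infty\big\|_p$ is finite, and*

$$
\big\|\,|V_n-AZ_n|_\infty\big\|_p\le|A|\varepsilon_n+2\sum_{i\in\mathbb Z}|a_i|\min\{\mu+\varepsilon_n,\ 2|i|\varepsilon_n\}\longrightarrow0. \tag{5}
$$

*Proof.* Since $j(Z_n)=0$, we have $\|J_n\|_p\le2\varepsilon_n$. Since $M_n\le nJ_n$, we get $\mu\le\|M_n\|_p+\varepsilon_n\le(2n+1)\varepsilon_n$, which is finite for large $n$. Also $\|M_n\|_p\le\mu+\varepsilon_n$. Insert the bounds for $J_n$ and $M_n$ in (4), and use

$$
|V_n-AZ_n|_\infty\le|A|\,|Y_n-Z_n|_\infty+R_n .
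$$

This gives the inequality in (5), and the limit follows by dominated convergence. □

The case $Z_n=\eta W$ is Corollary 6 of [7]. The proof of the results of Peligrad and Utev is now complete.

### Discussion

*Relation to earlier proofs*

The two inputs, a bound on $M_n$ and the smallness of $J_n$, are those of [7]. The identity for $U_{l+1}-U_l$ is the one-lag case of the telescoping in [5, 8]. The functional $\mathbb E\min(T,1)$ is the usual gauge for convergence in probability, and it appears in [7, Proposition 3] for independent arrays.

What we add is the estimate (4). Its minimum selects the better bound at each lag. This replaces the approximation lemma, with its cutoff, tail probability estimate and double limit, and it makes a separate argument for $L_p$ unnecessary.

*Remarks*

(a) Corollary 3 lets the Brownian motion depend on $n$, as it must in nondegenerate applications. Indeed, for $b_n=\sqrt n$ we have $Y_{2n}(1/2)=Y_n(1)/\sqrt2$. Convergence in $L_p$ to one fixed $\eta W$ would give $\eta W(1/2)=\eta W(1)/\sqrt2$, and hence $\eta=0$ almost surely.

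(b) Suppose that $\sum_i|i|^\theta|a_i|<\infty$ for some $\theta\in(0,1]$. Since $\min(x,y)\le x^{1-\theta}y^\theta$, the bound in (5) is $O(\varepsilon_n^\theta)$.

(c) In Theorem 2, condition (2) only supplies a summable majorant for (4). It may therefore be replaced by $\sum_i\sup_n\mathbb E\min(|a_i|M_n,1)<\infty$. This holds, for instance, if $\sup_n\mathbb EM_n^r<\infty$ and $\sum_i|a_i|^r<\infty$ for some $r\in(0,1]$.

(d) The proofs apply unchanged to innovations in a separable Banach space and bounded operators $a_i$, with $|a_i|$ read as the operator norm.

### A counterexample

Each entry of the minimum in (4) corresponds to a hypothesis that cannot be discarded. For the second entry, take $X_k=\xi_k-\xi_{k-1}$. Then $R_n=b_n^{-1}\max_{1\le k\le n}|\xi_k-\xi_0|$, so when $b_n\to\infty$ it tends to zero only if $J_n$ does. This is the example of Avram and Taqqu [1], discussed also in [2].

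For the first entry, Proposition 3 of [7] shows that a first moment bound is necessary for certain independent arrays. The next result, which is not needed for the proofs above, shows that (2) cannot be omitted from Theorem 2 itself. We perturb an i.i.d. sequence by a coboundary, a familiar source of examples (see [4]).

**Proposition 4.** *There are centered, integrable, stationary innovations and coefficients $a_i\ge0$ with $A=1$ such that, for $b_n=\sqrt n$, we have $Y_n\Longrightarrow W$ but $(|V_n|_\infty)_{n\ge1}$ is not bounded in probability.*

*Proof.* For $r\ge1$ let $n_r=2^{8r}$ and $L_r=2^{16r}$. Take independent variables $\tau_r$, uniformly distributed modulo $2^rL_r$. Put $g_r(k)=2^{7r}$ if the residue of $k+\tau_r$ modulo $2^rL_r$ is a multiple of $n_r$ lying in $[0,L_r)$, and $g_r(k)=0$ otherwise. Then $\mathbb Eg_r(k)=4^{-r}$, so $g=\sum_rg_r$ is a stationary integrable sequence. Define

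$$
\xi_k=e_k+g(k)-g(k-1),
$$

where the $e_k$ are i.i.d. standard normal and independent of the $\tau_r$.

The $g_r$ with $L_r<n$ contribute at most $2n^{7/16}$ to $g$. If $L_r\ge n$, the probability that $g_r$ is nonzero somewhere on $\{0,\dots,n\}$ is at most $(L_r+n)/(2^rL_r)\le2^{1-r}$. The sum of these probabilities over all such $r$ tends to $0$ as $n\to\infty$. Hence $n^{-1/2}\max_{0\le k\le n}g(k)\to0$ in probability, and $Y_n\Longrightarrow W$ by Donsker's theorem.

Now set

$$
a_i=\sum_{r\ge1}4^{-r}\sum_{l=0}^{2^r-1}\mathbf 1_{\{i=lL_r\}},\qquad G(k)=\sum_ia_i\,g(k-i).
$$

Then $A=1$ and $G(0)$ is integrable. Given $r$, choose $k\in\{1,\dots,n_r\}$ such that $n_r$ divides $k+\tau_r$. Exactly one of the numbers $k+\tau_r-lL_r$, $0\le l<2^r$, has its residue in $[0,L_r)$, and this residue is a multiple of $n_r$. Therefore

$$
\max_{1\le k\le n_r}G(k)\ge4^{-r}2^{7r}=2^r\sqrt{n_r}.
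$$

On the other hand,

$$
\sum_{j=1}^kX_j=G(k)-G(0)+\sum_ia_i\sum_{j=1}^ke_{j-i}.
$$

By Doob's inequality, the maximum over $k\le n$ of the absolute value of the last term has expectation at most $2\sqrt n$. It follows that $|V_{n_r}|_\infty\to\infty$ in probability. □
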